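\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\Ql}{{\Q}_{\ell}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\PP}{\mathbf P}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}
\title[Powers of ordinary cubic fourfolds]{A Short Proof of the Tate
Conjecture for Powers of Ordinary Cubic Fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zarhin deduced the Tate conjecture for all powers of an ordinary cubic
fourfold over a finite field from Levin's theorem on the fourfold itself.
We give a short proof that treats all powers, the square included, at
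once. It rests on Kronecker's theorem and on the formula for the
cohomology class of a graph.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a finite field with $q$ elements and characteristic $p$, let
$\bar k$ be an algebraic closure of $k$, and fix a prime $\ell\ne p$. For
a smooth projective $k$-variety $X$ put $\bar X=X\times_k\bar k$. The
Galois-invariant elements of the spaces $H^{2m}(\bar X,\Ql)(m)$ are called
{\sl Tate classes}. The Tate conjecture \cite{T1} predicts that they are
$\Ql$-linear combinations of classes of algebraic cycles on $X$.

Among the classical cases of the conjecture are divisors on abelian
varieties \cite{T2}, ordinary K3 surfaces \cite{N} and the powers of these
surfaces \cite{Z1,Z2}. See \cite{M3} for a report on its recent proof for
all abelian varieties over finite fields.

Now let $Y\subset\PP^5$ be a smooth cubic hypersurface over $k$. Frobenius
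acts semisimply on $H^4(\bar Y,\Ql)$, by the work of Rapoport \cite{R}.
Levin \cite{L} established the Tate conjecture for $Y$ when $Y$ is
ordinary; for other cubic fourfolds see \cite{C,MP,AKPW}. Starting from
the theorems of Rapoport and Levin, Zarhin \cite[Cor.~5.2]{Z3} proved that
{\sl if $Y$ is ordinary, then the Tate conjecture holds for every power
$Y^r$}.

The purpose of this note is to give a simpler proof of Zarhin's theorem,
for all $p$, all $\ell\ne p$ and all codimensions, from the same two
results about $Y$ itself. We also recover his description of the cycles.
Over a suitable finite extension of $k$, the Tate classes on $Y^r$ are
spanned by products of cycles on single factors and of graphs of powers of
Frobenius on pairs of factors. His general theorem on fourfolds of K3 type
\cite[Th.~5.1]{Z3} is a special case of our Theorem \ref{main}.

The proof in \cite{Z3} imports two theorems on polynomials of K3 type from
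\cite{Z1}, namely irreducibility and multiplicative independence of roots.
From \cite{Z2} it imports a theorem on tensor invariants and a computation
of the Tate classes on the square. It then passes from $Y^2$ to $Y^r$ by
an induction, in three cases, over the K\"unneth summands. Milne
\cite[Th.~0.1]{M2} recast the method for motives, in terms of a group of
multiplicative type generated by Frobenius. Ito, Ito and Koshikawa
\cite[\S5]{IIK} developed it for neat K3 surfaces. Both of these
treatments take the Tate conjecture for the square as an input.

Here we start from one eigenvalue $\alpha$ of Frobenius that is not a root
of unity, and let Kronecker's theorem supply a valuation that is negative
at $\alpha$. This valuation vanishes at every eigenvalue other than
$\alpha^{\pm1}$. It shows both that $\alpha$ is simple and that it must be
paired with $\alpha^{-1}$ in any invariant product of eigenvectors.
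Simplicity makes each such pair a combination of graphs. Thus we need no
irreducibility theorem, no algebraic group and no preliminary theorem on
$Y^2$. Since we diagonalize Frobenius on the whole cohomology ring, we
need neither K\"unneth projectors nor an induction.

The individual devices have precedents. Lemma \ref{val} extracts what is
needed from Zarhin's results on polynomials of K3 type
\cite[Th.~2.4.3 and 2.4.4]{Z1}. Testing a multiplicative relation against
a $p$-adic valuation is the method of \cite[Ex.~2.8]{M2}, which follows
earlier work of Zarhin; compare also \cite[Prop.~3.2]{YY}. Eigenvectors
are grouped in pairs in \cite[Lemma 2.1]{M2}, a variant of
\cite[Th.~3.1.4]{Z2}. Cutting out a piece of the diagonal by a polynomial
in Frobenius is an idea of Katz and Messing \cite{KM}, and the use of
graphs of Frobenius in the present problem is due to Zarhin. Our
contribution is the shorter route through these ideas.

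Section \ref{weil} contains the lemma on valuations and Section \ref{adic}
the lemma on graphs. In Section \ref{tate} we state the known results on
cubic fourfolds that we use. The main theorem is proved in Section
\ref{powers}.

Throughout, varieties are smooth, projective and geometrically
irreducible. We denote by $\varphi$ the geometric Frobenius element, a
topological generator of $\operatorname{Gal}(\bar k/k)$. We fix an
algebraic closure $K$ of $\Ql$ and an embedding into $\C$ of the field
$\Qbar\subset K$ of algebraic numbers.

\section{Weil numbers and valuations}
\label{weil}

Adapting a term of \cite{Z1}, we call a monic polynomial $P\in\Z[1/p][t]$
{\sl admissible} if all its complex roots have absolute value $1$. The
inverse of a root is then its complex conjugate. So inversion permutes the
roots and preserves their multiplicities.

Let $v$ be an extension to $\Qbar$ of the $p$-adic valuation of $\Q$. We
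write $\nu(P)$ for the number of roots $\alpha$ of $P$ with $v(\alpha)<0$,
counted with multiplicity. This number is read off from the $p$-adic
Newton polygon of $P$, so it does not depend on $v$.

\begin{lem}
\label{val}
Let $P$ be admissible with $\nu(P)\le1$, and let $\alpha$ be a root of $P$
that is not a root of unity. Then $\alpha$ is a simple root. Moreover, if
$\beta_1,\dots,\beta_r$ are roots of $P$, not necessarily distinct, and
$\beta_1\cdots\beta_r=1$, then $\alpha$ and $\alpha^{-1}$ occur equally
often among the $\beta_s$.
\end{lem}

\begin{proof}
By Kronecker's theorem, an algebraic integer whose conjugates all have
absolute value $1$ is a root of unity. Hence $\alpha$ is not an algebraic
integer. As it is integral over $\Z[1/p]$, we have $v(\alpha)<0$ for some
extension $v$ of the $p$-adic valuation. Since $\nu(P)\le1$, the root
$\alpha$ is simple and is the only root at which $v$ is negative. By
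inversion, $\alpha^{-1}$ is the only root at which $v$ is positive. If
$\alpha$ occurs $n$ times and $\alpha^{-1}$ occurs $n'$ times among the
$\beta_s$, then
$$0=v(\beta_1\cdots\beta_r)=(n-n')\,v(\alpha),$$
and so $n=n'$.
\end{proof}

\section{$\ell$-adic cohomology and graphs}
\label{adic}

For a variety $Y$ over $k$ put
$$H(Y)=\bigoplus_m H^{2m}(\bar Y,\Ql)(m),\qquad
H(Y)_K=H(Y)\otimes_{\Ql}K.$$
These are commutative graded rings, and $\varphi$ acts on them by graded
automorphisms ($K$-linearly on the second). Let $P_Y$ be the
characteristic polynomial of $\varphi$ on $H(Y)$. Let $T(Y)\subset H(Y)$
be the subspace fixed by $\varphi$, that is, the span of the Tate classes.
The subspace of $H(Y)_K$ fixed by $\varphi$ is $T(Y)\otimes K$.

Let $F:Y\to Y$ be the $q$-power Frobenius morphism. For $j\ge0$ let
$\gamma_j\in T(Y^2)$ be the class of the graph of $F^j$. We write
$\pr_s:Y^r\to Y$ and $\pr_{s,t}=(\pr_s,\pr_t):Y^r\to Y^2$ for the
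projections.

We use four standard facts. The first is Deligne's theorem \cite{D}; for
the others see \cite[Ch.~VI]{M1}. In (C) and (D) the cohomology of
$\bar Y$ is assumed to vanish in odd degrees.

\begin{enumerate}
\item[(A)] The characteristic polynomial of $\varphi$ on
$H^i(\bar Y,\Ql)$ lies in $\Z[t]$, and its complex roots have absolute
value $q^{i/2}$. Twisting by $m$ divides the eigenvalues by $q^m$, so
$P_Y$ is admissible.
\item[(B)] On $H^{2m}(\bar Y,\Ql)(m)$ one has $F^*=q^m\varphi$.
\item[(C)] The K\"unneth map
$x_1\otimes\dots\otimes x_r\mapsto\prod_s\pr_s^*x_s$ is a
$\varphi$-equivariant isomorphism $H(Y)^{\otimes r}\to H(Y^r)$.
\item[(D)] The Poincar\'e pairing on $H(Y)$ is perfect and
$\varphi$-invariant. If $(e_i)$ and $(f_i)$ are dual bases of $H(Y)_K$,
then the graph of a morphism $u:Y\to Y$ has class
$\sum_i u^*e_i\otimes f_i$.
\end{enumerate}

\begin{lem}
\label{graph}
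Suppose that $\bar Y$ has no cohomology in odd degrees and that $\varphi$
is semisimple on $H(Y)$. Let $\alpha$ be a simple root of $P_Y$, and let
$e,f\in H(Y)_K$ be eigenvectors of $\varphi$ with eigenvalues $\alpha$ and
$\alpha^{-1}$. Then $e\otimes f$ is a $K$-linear combination of the
classes $\gamma_j$.
\end{lem}

\begin{proof}
Choose a basis $e_1,\dots,e_b$ of $H(Y)_K$ with $e_i$ homogeneous of
degree $2m_i$, with $\varphi e_i=\alpha_ie_i$ and with $\alpha_1=\alpha$.
The dual basis satisfies $\varphi f_i=\alpha_i^{-1}f_i$. Since
$\alpha_i\ne\alpha$ for $i>1$, we have $e\in Ke_1$ and $f\in Kf_1$. By (B)
and (D),
$$\gamma_j=\sum_{i=1}^b\lambda_i^{\,j}\,e_i\otimes f_i,
\qquad\text{where }\lambda_i=q^{m_i}\alpha_i.$$
If $\lambda_i=\lambda_1$, then taking absolute values gives $m_i=m_1$,
whence $\alpha_i=\alpha$ and $i=1$. So the polynomial
$Q(t)=\prod_{i>1}(t-\lambda_i)=\sum_j a_jt^j$ does not vanish at
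$\lambda_1$. The lemma follows, because
$$\sum_j a_j\gamma_j=\sum_i Q(\lambda_i)\,e_i\otimes f_i
=Q(\lambda_1)\,e_1\otimes f_1.$$
\end{proof}

\begin{defn}
Following \cite{Z1}, we say that $\varphi$ is {\sl semistable} on a space
if no root of unity other than $1$ is among its eigenvalues there.
\end{defn}

\section{The Tate conjecture and cubic fourfolds}
\label{tate}

In our notation, the Tate conjecture for a variety $X$ over $k$ says that
$T(X)$ is spanned over $\Ql$ by classes of algebraic cycles on $X$.

\begin{rem}
\label{descent}
Let $k'\subset\bar k$ have degree $n$ over $k$, and put $X'=X\times_kk'$.
Passing from $X$ to $X'$ replaces $\varphi$ by $\varphi^n$, which is
semistable on $H(X)$ when $n$ is sufficiently divisible.

It is well known that the Tate conjecture for $X'$ implies the conjecture
for $X$. Indeed, suppose that $c\in T(X)$ equals $\sum_i a_i\cl(Z_i)$ with
cycles $Z_i$ on $X'$. Averaging over $1,\varphi,\dots,\varphi^{n-1}$ gives
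$c=\frac1n\sum_i a_i\cl(\pi_*Z_i)$, where $\pi:X'\to X$ is the projection.
\end{rem}

\begin{ex}
\label{fourfold}
Let $Y$ be a fourfold with Betti numbers $b_1=b_3=0$ and $b_2=1$. By the
weak Lefschetz theorem, a cubic fourfold is an example. Poincar\'e duality
gives $b_5=b_7=0$ and $b_6=1$. If $h$ is the class of a hyperplane
section, then $h^4\ne0$, and therefore
$$H(Y)=\langle1,h,h^3,h^4\rangle\oplus V,\qquad V=H^4(\bar Y,\Ql)(2).$$
The first summand is fixed by $\varphi$. So $\varphi$ is semisimple
(respectively, semistable) on $H(Y)$ if it is so on $V$, and only $V$
contributes to $\nu(P_Y)$.

In the terminology of \cite{Z1,Z3}, $Y$ is {\sl of K3 type in dimension
$4$} if the $p$-adic valuations of the eigenvalues of $\varphi$ on $V$,
listed with multiplicity, are $-c,0,\dots,0,c$ for some $c>0$ (the zeros
may be absent). In that case $\nu(P_Y)=1$.
\end{ex}

A cubic fourfold $Y$ is {\sl ordinary} if the Newton and Hodge polygons of
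its middle cohomology agree. This property is unaffected by finite
extensions of $k$. The nonzero Hodge numbers in degree $4$ are
$h^{1,3}=h^{3,1}=1$ and $h^{2,2}=21$. So ordinarity means that the numbers
$v(\alpha)/v(q)$, for the eigenvalues $\alpha$ of $\varphi$ on $V$, are
$-1$, $0$ and $1$, with multiplicities $1$, $21$ and $1$. In particular
$\nu(P_Y)=1$.

The following two theorems are also the starting point of \cite{Z3}. They
concern $Y$ alone, and we use them only in Corollary \ref{cubic} and
Remark \ref{mixed}.

\begin{thm}[Rapoport \cite{R}]
\label{rap}
If $Y$ is a cubic fourfold over a finite field, then $\varphi$ is
semisimple on $H^4(\bar Y,\Ql)(2)$.
\end{thm}

\begin{thm}[Levin \cite{L}]
\label{lev}
If $Y$ is an ordinary cubic fourfold over a finite field, then the Tate
classes in $H^4(\bar Y,\Ql)(2)$ are spanned by classes of codimension $2$
cycles on $Y$.
\end{thm}

\section{Tate classes on powers}
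\label{powers}

\begin{thm}
\label{main}
Let $Y$ be a variety over $k$ such that $\bar Y$ has no cohomology in odd
degrees. Suppose that $\varphi$ is semisimple and semistable on $H(Y)$ and
that $\nu(P_Y)\le1$. Then for every $r\ge1$ the space $T(Y^r)$ is spanned
over $\Ql$ by the classes
\begin{equation}
\label{gen}
\prod_{s\in S}\pr_s^*c_s\cdot\prod_{(s,t)\in M}\pr_{s,t}^*\gamma_{j(s,t)},
\qquad c_s\in T(Y),\quad j(s,t)\ge0,
\end{equation}
where $S\subset\{1,\dots,r\}$ and $M$ is a partition of the complement of
$S$ into ordered pairs. In particular, the Tate conjecture for $Y$ implies
the Tate conjecture for $Y^r$, with the same $\ell$.
\end{thm}

\begin{cor}[Zarhin]
\label{cubic}
Every power $Y^r$ of an ordinary cubic fourfold $Y$ over a finite field
satisfies the Tate conjecture, in every codimension and for every
$\ell\ne p$.
\end{cor}

\begin{proof}[Proof of Corollary \ref{cubic}]
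By Remark \ref{descent} we may extend $k$ and assume that $\varphi$ is
semistable on $H(Y)$. Ordinarity gives $\nu(P_Y)=1$. Example
\ref{fourfold} and Theorem \ref{rap} give the remaining hypotheses of
Theorem \ref{main}. Example \ref{fourfold} and Theorem \ref{lev} give the
Tate conjecture for $Y$. Now apply Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The classes \eqref{gen} lie in $T(Y^r)$, so it is enough to show that they
span $T(Y^r)\otimes K$ over $K$. By (C), the tensor products of the
vectors of an eigenbasis of $H(Y)_K$ form an eigenbasis of $H(Y^r)_K$.
Hence $T(Y^r)\otimes K$ is spanned by products of eigenvectors
$$x=\prod_{s=1}^r\pr_s^*x_s,\qquad\text{with }\ \varphi x_s=\beta_sx_s
\ \text{ and }\ \beta_1\cdots\beta_r=1.$$
Given such an $x$, put $S=\{s\mid\beta_s=1\}$. By semistability, no
$\beta_s$ with $s\notin S$ is a root of unity. By Lemma \ref{val}, these
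$\beta_s$ are simple roots of $P_Y$, and the complement of $S$ has a
partition $M$ into pairs $(s,t)$ with $\beta_t=\beta_s^{-1}$. Thus
$$x=\prod_{s\in S}\pr_s^*x_s\cdot
\prod_{(s,t)\in M}\pr_{s,t}^*(x_s\otimes x_t).$$
For $s\in S$ we have $x_s\in T(Y)\otimes K$. For $(s,t)\in M$, Lemma
\ref{graph} shows that $x_s\otimes x_t$ is a $K$-linear combination of the
$\gamma_j$. So $x$ is a $K$-linear combination of the classes \eqref{gen}.

Finally, if each $c_s$ is the class of a cycle on $Y$, then \eqref{gen} is
the class of a Cartesian product of cycles and graphs, up to a permutation
of the factors of $Y^r$. This proves the last assertion.
\end{proof}

\begin{rem}
Let $Y$ be a fourfold as in Example \ref{fourfold}, of K3 type in
dimension $4$, with $\varphi$ semisimple and semistable on $V$. Theorem
\ref{main} applies to $Y$, so the Tate classes on $Y^r$ are generated by
pullbacks of Tate classes on $Y$ and $Y^2$. This is \cite[Th.~5.1]{Z3}.
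For $r=2$ our theorem says that $T(Y^2)$ is spanned by $T(Y)\otimes T(Y)$
and the $\gamma_j$. For an ordinary cubic fourfold, the part of degree $8$
gives the generators listed in \cite[Cor.~4.5]{Z3}.
\end{rem}

\begin{rem}
\label{mixed}
Zarhin's result on products of two different cubics
\cite[Cor.~4.7]{Z3} can be recovered as well. Let $Y$ and $Z$ be ordinary
cubic fourfolds over $k$ with semistable Frobenius, and suppose that $1$
has different multiplicities as a root of $P_Y$ and of $P_Z$. Fix an
extension $v_0$ of the $p$-adic valuation to $\Qbar$. All such extensions
are Galois conjugate. So the proof of Lemma \ref{val} shows that every
root $\alpha\ne1$ of $P_Y$ is simple and is conjugate to the unique root
at which $v_0$ is negative. Hence $[\Q(\alpha):\Q]$ is the number of roots
of $P_Y$ other than $1$. The same holds for $P_Z$, with a different
number, so $\alpha^{-1}$ is not a root of $P_Z$. By the K\"unneth formula
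and Theorem \ref{rap} we get $T(Y\times Z)=T(Y)\otimes T(Z)$. Theorem
\ref{lev} then gives the Tate conjecture for $Y\times Z$.
\end{rem}

\end{document}
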